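\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[Optimal boundary regularity for the normalized $p(x)$-Laplacian]{Optimal boundary regularity for the normalized $p(x)$-Laplacian in the range $1<p<2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that viscosity solutions to the normalized $p(x)$-Laplace equation are $C^{1,1}$ at boundary points when $1<p<2$, the exponent is Lipschitz, and the boundary and the Dirichlet data are $C^{2,\gamma}$. This holds in every dimension. It is optimal: solutions need not be twice differentiable at the boundary, and the estimate fails for $p>2$. For zero data we obtain a second order expansion. The main tool is a two-phase estimate in a half-space whose exponent exceeds that of the Laplacian. As an application, we obtain the same regularity for the singular $p$-Poisson equation.
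\end{abstract}

\maketitle

\section{Introduction}

We consider the Dirichlet problem for the \textit{normalized $p(x)$-Laplace equation}
\begin{equation}\label{eq:main}
-\Delta_{p(x)}^{N}u:=-\Delta u-\frac{p(x)-2}{|Du|^{2}}\langle D^{2}u\,Du,Du\rangle=f
\end{equation}
in a domain $\Omega\subset\R^N$, $N\ge2$. If $p$ is constant and $f=0$, its solutions are the $p$-harmonic functions \cite{JLM01}. A variable exponent arises from tug-of-war games with space dependent probabilities \cite{AHP17}. For Lipschitz $p$ and $f=0$, Siltakoski \cite{Sil18} identified the viscosity solutions with the weak solutions of the strong $p(x)$-Laplace equation and deduced interior $C^{1,\alpha}$ regularity; the case $f\neq0$ is in \cite{Sil22}. The exponent $\alpha$ in these results is small and not explicit. The same is true of the classical estimates up to the boundary \cite{Lie88,SS14}.

The purpose of this paper is to determine the optimal regularity at boundary points when $1<p<2$. Our main result, Theorem \ref{thm:main}, says that if $\partial\Omega$ and the boundary values are $C^{2,\gamma}$ and $f$ is H\"older continuous, then
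\begin{equation}\label{eq:intro}
|Du(x)-Du(x_0)|\le C|x-x_0|\qquad\text{for all }x\in\overline\Omega,\ x_0\in\partial\Omega .
\end{equation}
In particular, the normal derivative is a Lipschitz function on $\partial\Omega$. No lower bound for $|Du|$ and no sign condition on $u$ are assumed. If $f$ and the boundary values vanish, then $u$ is pointwise $C^{2,\alpha}$ on the boundary for every $\alpha\le\gamma$ with $\alpha<(2-\sup p)/12$. For polynomial data on a flat boundary a solution can fail to be twice differentiable, and for $p>2$ the estimate \eqref{eq:intro} is false even with zero data. To our knowledge \eqref{eq:intro} is new already for $p$-harmonic functions when $N\ge3$.

Where $Du\ne0$, the estimate comes from Schauder theory, so the problem is to understand critical points on the boundary. By Hopf's lemma, a blow-up limit at such a point changes sign. We therefore study its positive and negative parts together. In Theorem \ref{thm:twophase} we show that two nonnegative subsolutions $u$, $v$ in a half-ball, which satisfy $uv=0$ and vanish on the flat boundary, obey
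\begin{equation}\label{eq:introACF}
\sup_{B_r^+}u\ \sup_{B_r^+}v\le Cr^{2\lambda}\sup_{B_1^+}u\ \sup_{B_1^+}v
\qquad\text{for every }\lambda<2+\frac{2-p}{12}.
\end{equation}
This is a boundary estimate in the spirit of Alt, Caffarelli and Friedman \cite{ACF84}. For the Laplacian the two phases of $x_1x_N$ show that one cannot go beyond $\lambda=2$. The point of \eqref{eq:introACF} is that every $p<2$ does strictly better, by an amount independent of the dimension. This gain is what gives the endpoint estimate \eqref{eq:intro}.

We prove \eqref{eq:introACF} by comparing $u(x)v(y)$ with a power of
\[
x_Ny_N\,|x-y|^2\,|x-\bar y|^{2\beta},\qquad\beta=\frac{2-p}{12},
\]
where $\bar y$ is the mirror image of $y$ in the boundary. For $p<2$ the coefficient matrix of \eqref{eq:main} is a convex combination of the identity and of the projection onto the tangent space of the level set. We treat the two parts with different couplings. The last factor of the barrier causes a loss in the first part. In Lemma \ref{lem:barrier} we show that the second part pays for it.

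Two-point maximum principles go back to Korevaar \cite{Kor83} and to Ishii and Lions \cite{IL90}; see also \cite{AC13}. The first of our couplings is the mirror coupling of \cite{LR86}. Rotating one tangent space onto the other is a device from the regularity theory of tug-of-war games \cite{AHP17,ALPR20}. The passage from a Liouville theorem to a growth estimate by blow-up, and the separate treatment of small and large gradients, are also known techniques; see \cite{KKPS00,ATU17}.

In the plane, the optimal interior regularity of $p$-harmonic functions was found by Iwaniec and Manfredi \cite{IM89}. In higher dimensions, recent work has concentrated on the $C^{p'}$-conjecture for $p>2$. It was proved in the plane in \cite{ATU17}, for $p$ near $2$ in \cite{LL26}, and in general with computer assistance in \cite{Cp1,Cp2}; see \cite{Cp3} for dimensions three and four. The proofs in \cite{Cp1,Cp3} use two- and three-point maximum principles. For $p<2$ close to $2$, Kauranen and Siltakoski \cite{KS26} constructed homogeneous solutions of degree slightly above $2$. Sharp boundary exponents for equations of the form $|Du|^{\sigma}F(D^2u)=f$ were obtained by Ara\'ujo and Sirakov \cite{AS23}. There the blow-up limits solve $F(D^2u)=0$, whose coefficients do not depend on the direction of the gradient.

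We stress two limitations. One of the points in \eqref{eq:intro} must lie on the boundary: we neither prove nor use an interior $C^{1,1}$ estimate. Also, we do not claim that the number $(2-p)/12$ is sharp.

Section 2 contains the definitions and the first order estimates. In Section 3 we construct the barrier, and in Section 4 we prove \eqref{eq:introACF}. The main result is proved in Section 5, and its optimality in Section 6. Section 7 treats the $p$-Poisson equation.

\section{The normalized $p(x)$-Laplace equation}

We write $x=(x',x_N)$, $B_r^+:=B_r\cap\{x_N>0\}$, and $B_r'$ for the ball in $\R^{N-1}$. For a unit vector $\nu$ we set
\[
A(p,\nu):=I+(p-2)\,\nu\otimes\nu .
\]
The jets $J^{2,\pm}$ and their closures $\overline J^{2,\pm}$ are as in \cite{CIL92}.

\begin{defn}\label{def:visc}
Let $p>1$ and $f$ be continuous in an open set $\Omega$. A function $u\in C(\Omega)$ is a \textit{viscosity subsolution} to \eqref{eq:main} if for every $x\in\Omega$ and $(\eta,X)\in J^{2,+}u(x)$ there is a unit vector $\nu$ such that $\eta=|\eta|\nu$ and
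\[
-\tr\big(A(p(x),\nu)X\big)\le f(x).
\]
It is a \textit{viscosity solution} if, in addition, $-u$ is a subsolution with right-hand side $-f$.
\end{defn}

Since the unit sphere is compact, the condition extends to $\overline J^{2,+}u(x)$ and is stable under locally uniform convergence of $u$, $p$ and $f$. The next lemma shows that for $f=0$ the definition agrees with that of \cite{Sil18}, where nothing is required if $\eta=0$. The argument is that of \cite{IS13}.

\begin{lem}\label{lem:feeble}
Suppose that the condition in Definition \ref{def:visc} holds whenever $\eta\ne0$. Then it also holds for $\eta=0$ at every point $x_0$ with $f(x_0)=0$.
\end{lem}

\begin{proof}
Let $x_0=0$ and $(0,X)\in J^{2,+}u(0)$, and suppose that $-\tr(A(p(x),\nu)X)>f(x)$ for $x=0$ and all unit vectors $\nu$. After increasing $X$ slightly, the inequality holds for all $x$ near $0$, and $u(x)-\frac12\langle Xx,x\rangle$ has a strict local maximum at $0$. Since $A>0$, the matrix $X$ has a unit eigenvector $e$ with a negative eigenvalue. For small $\delta>0$ the function $u(x)-\frac12\langle Xx,x\rangle+\delta|x\cdot e|$ has a local maximum at a point $x_\delta$, and $x_\delta\to0$. We may assume that $x_\delta\cdot e\ge0$. Then $(Xx_\delta-\delta e,X)\in J^{2,+}u(x_\delta)$ and $(Xx_\delta-\delta e)\cdot e<0$. This contradicts the hypothesis.
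\end{proof}

From now on we fix $\gamma\in(0,1)$, $M\ge1$ and $1<p^-\le p^+<2$. Let $\psi\in C^{2,\gamma}(B_1')$ satisfy $\psi(0)=0$, $D\psi(0)=0$ and $\|D^2\psi\|_{C^{0,\gamma}(B_1')}\le M$, and set
\[
\Omega_r:=\{x\in B_r:x_N>\psi(x')\},\qquad T_r:=\{x\in B_r:x_N=\psi(x')\}.
\]
Let $p:B_1\to[p^-,p^+]$ be $M$-Lipschitz, let $f\in C(\Omega_1)$ be bounded, and let $g\in C^2(\overline{B_1'})$. We study bounded viscosity solutions $u\in C(\Omega_1\cup T_1)$ of
\begin{equation}\label{eq:problem}
-\Delta_{p(x)}^Nu=f\ \text{ in }\Omega_1,\qquad u(x)=g(x')\ \text{ on }T_1.
\end{equation}
By the \textit{data} we mean $N,\gamma,M,p^-,p^+$. For $0<r\le1$ and $K>0$, the function $u(rx)/K$ solves a problem of the same form with the same data, and with $\psi(rx')/r$, $p(rx)$, $r^2f(rx)/K$ and $g(rx')/K$ in place of $\psi$, $p$, $f$ and $g$.

We use two known estimates. In both, $\alpha_0\in(0,1)$ and $C$ depend only on the data.

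The first is the interior estimate of \cite{Sil22}: a solution of \eqref{eq:main} in $B_1$ satisfies
\begin{equation}\label{eq:interior}
\|u\|_{C^{1,\alpha_0}(B_{1/2})}\le C\big(\|u\|_{L^\infty}+\|f\|_{L^\infty}\big).
\end{equation}

The second is Krylov's boundary estimate in the form of \cite[Theorem 1.1]{SS14}. It applies because solutions satisfy the Pucci inequalities $\mathcal M^+(D^2u)\ge-\|f\|_{L^\infty}$ and $\mathcal M^-(D^2u)\le\|f\|_{L^\infty}$ with ellipticity constants $p^--1$ and $1$. Put $K:=\|u\|_{L^\infty}+\|f\|_{L^\infty}+\|g\|_{C^2}$. Then there is $G:T_{3/4}\to\R^N$ with $\|G\|_{C^{0,\alpha_0}}\le CK$ such that
\begin{equation}\label{eq:krylov}
|u(x)-u(x_0)-G(x_0)\cdot(x-x_0)|\le CK|x-x_0|^{1+\alpha_0}\quad\text{for }x\in\Omega_1,\ x_0\in T_{3/4}.
\end{equation}

\begin{lem}\label{lem:C1}
There are $\kappa\in(0,1)$ and $C$, depending only on the data, such that every solution of \eqref{eq:problem} satisfies
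\[
\|u\|_{C^{1,\kappa}(\overline{\Omega_{1/2}})}\le C\big(\|u\|_{L^\infty}+\|f\|_{L^\infty}+\|g\|_{C^2}\big).
\]
\end{lem}

\begin{proof}
We may assume that $K=1$. Let $x\in\Omega_{1/2}$ and $d:=\dist(x,T_1)$. If $d>1/8$, we use \eqref{eq:interior} near $x$. Otherwise let $x_0\in T_{3/4}$ be a nearest boundary point and put $U(y):=(u(x+dy)-u(x))/d$. By \eqref{eq:krylov}, $|U(y)-G(x_0)\cdot y|\le Cd^{\alpha_0}$ in $B_1$. By \eqref{eq:interior}, $U$ is bounded in $C^{1,\alpha_0}(B_{1/2})$. Interpolation with $\kappa:=\alpha_0^2/(1+2\alpha_0)$ gives
\[
\|DU-G(x_0)\|_{C^{0,\kappa}(B_{1/2})}\le Cd^{\alpha_0(\alpha_0-\kappa)/(1+\alpha_0)}=Cd^{\kappa}.
\]
Hence $|Du(x)-G(x_0)|\le Cd^\kappa$ and $[Du]_{C^{0,\kappa}(B_{d/2}(x))}\le C$. The second bound handles pairs of points in such a ball. For other pairs we use the first bound and the H\"older continuity of $G$.
\end{proof}

\begin{lem}\label{lem:schauder}
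Let $u$ solve \eqref{eq:problem} with $|Du(0)|=1$ and $\|u\|_{L^\infty}+\|f\|_{C^{0,\gamma}}+\|g\|_{C^{2,\gamma}}\le\Lambda$. Then $\|u\|_{C^{2,\gamma}(\overline{\Omega_\rho})}\le C$, where $\rho>0$ and $C$ depend only on $\Lambda$ and the data.
\end{lem}

\begin{proof}
By Lemma \ref{lem:C1}, $|Du|\ge1/2$ in $\Omega_{\rho_1}$ for some $\rho_1>0$, and the matrix $a(x):=A(p(x),Du/|Du|)$ is H\"older continuous there. Since $u\in C^1$, it is a viscosity solution of the linear equation $-\tr(a(x)D^2u)=f$. It therefore coincides with the classical solution that has the same boundary values. The Schauder estimates \cite[Chapter 6]{GT01} bound $D^2u$ up to the boundary near $0$. Then $a$ is Lipschitz, and a second application of these estimates gives the claim.
\end{proof}

\section{A two-point barrier}

In this section and the next, $p\in(1,2)$ is constant and $\beta:=(2-p)/12$. For distinct points $x,y$ of the open upper half-space we write $\bar y:=(y',-y_N)$ and define
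\begin{equation}\label{eq:phi}
\varphi(x,y):=\log\big(x_Ny_N\,|x-y|^2\,|x-\bar y|^{2\beta}\big),\qquad d(x,y):=\min\{x_N,y_N,|x-y|\}.
\end{equation}
The next lemma says that $\varphi$ is a supersolution of the equation satisfied by $\log u(x)+\log v(y)$. The error term vanishes when $\nu_1$ and $\nu_2$ are the directions of $D_x\varphi$ and $D_y\varphi$. We keep it in order to localize later.

\begin{lem}\label{lem:barrier}
Fix $x,y$ as above and unit vectors $\nu_1,\nu_2$. Put $\Pi_i:=I-\nu_i\otimes\nu_i$ and $\varrho:=\max\{|\Pi_1D_x\varphi|,|\Pi_2D_y\varphi|\}$. There is a positive semidefinite $2N\times2N$ matrix $\mathbb A$ with diagonal blocks $A(p,\nu_1)$ and $A(p,\nu_2)$ such that
\begin{equation}\label{eq:barrier}
\tr(\mathbb A\,D^2\varphi)+(p-1)|D\varphi|^2\le C_0\,\varrho\Big(\varrho+\frac1{|x-y|}\Big),
\end{equation}
where $C_0$ is an absolute constant. Moreover, $|D\varphi|\ge1/(2d(x,y))$.
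\end{lem}

\begin{proof}
The function $\varphi$ is symmetric in $x$ and $y$, and both claims are scale invariant. Thus we may assume that $|x-y|=2$ and $s:=x_N\ge t:=y_N$. We set
\[
e:=\frac{x-y}2,\qquad Q:=I-2\,e\otimes e,\qquad w:=e\cdot e_N=\frac{s-t}2\in[0,1],\qquad z:=st,\qquad\zeta:=\frac{w^2}z,
\]
and
\[
U_1:=\frac{e_N}s,\qquad U_2:=\frac{e_N}t,\qquad V_1:=e,\qquad V_2:=-e,\qquad Y_i:=U_i-V_i .
\]

\textbf{(Step 1)} We compute the derivatives. Since $|x-\bar y|^2=|x-y|^2+4x_Ny_N$, we have
\[
\varphi=\sigma+\tau+\beta\log(e^{\sigma}+e^{\tau})-\log4,\qquad\sigma:=\log(4x_Ny_N),\quad\tau:=\log|x-y|^2 .
\]
At our point $D\sigma=(U_1,U_2)$ and $D\tau=(V_1,V_2)$. Put
\[
a:=1+\frac{\beta z}{1+z},\qquad b:=1+\frac{\beta}{1+z},\qquad k:=\frac{\beta z}{(1+z)^2}\le\frac\beta4,
\]
so that $a+b=2+\beta$. The chain rule gives $D\varphi=(P_1,P_2)$ with $P_i:=aU_i+bV_i$, and for $\xi=(\xi_1,\xi_2)\in\R^{2N}$,
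\begin{equation}\label{eq:hessian}
\langle D^2\varphi\,\xi,\xi\rangle=-a\sum_{i=1}^2(U_i\cdot\xi_i)^2+\frac b2\langle Q(\xi_1-\xi_2),\xi_1-\xi_2\rangle+k\,(Y_1\cdot\xi_1+Y_2\cdot\xi_2)^2 .
\end{equation}
We have $|P_1|\ge P_1\cdot e\ge b\ge1$ and $1/t\le|P_2|+b\le|P_1|+|P_2|$. This proves the last claim of the lemma.

Since $A(p,\nu_i)=(p-1)I+(2-p)\Pi_i$, we look for $\mathbb A$ in the form
\[
\mathbb A=(p-1)\mathbb A_1+(2-p)\mathbb A_2,
\]
where $\mathbb A_1\ge0$ has diagonal blocks $I,I$ and $\mathbb A_2\ge0$ has diagonal blocks $\Pi_1,\Pi_2$.

\textbf{(Step 2)} Let $\mathbb A_1:=\sum_{j=1}^N\xi^j\otimes\xi^j$ with $\xi^j:=(e_j,Qe_j)$. We claim that
\begin{equation}\label{eq:iso}
\tr(\mathbb A_1D^2\varphi)+|D\varphi|^2\le\frac34(2-p)\,\frac{1-w^2}{1+z}.
\end{equation}
From $(s-t)^2=4w^2$ and $(s+t)^2=4(w^2+z)$ we get
\[
|U_1|^2+|U_2|^2=\frac{2+4\zeta}z,\qquad U_1\cdot V_1+U_2\cdot V_2=-2\zeta .
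\]
The component of $Y_1+QY_2$ along $e$ is $-2(1+\zeta)$, and its component orthogonal to $e$ has length $\sqrt{1-w^2}\,(s+t)/z$. Hence
\[
|Y_1+QY_2|^2=4(1+\zeta)^2+4(1+\zeta)\Big(\frac1z-\zeta\Big)=4(1+\zeta)\frac{1+z}z .
\]
Also $\sum_j\langle Q(I-Q)e_j,(I-Q)e_j\rangle=-4$. Therefore, by \eqref{eq:hessian},
\begin{align*}
\tr(\mathbb A_1D^2\varphi)+|D\varphi|^2
&=a(a-1)\frac{2+4\zeta}z+2b(b-1)-4ab\zeta+4k(1+\zeta)\frac{1+z}z\\
&=\frac\beta{1+z}\big(a(2+4\zeta)+2b+4+4\zeta\big)-4ab\zeta\\
&=\frac{2\beta(4+\beta)}{1+z}-4\zeta\,(1+a-b).
\end{align*}
In the last line we used $\beta/(1+z)=b-1$. Now $1+a-b\ge z/(1+z)$ and $2\beta(4+\beta)\le9\beta\le4$. Thus the right-hand side is at most
\[
\frac{9\beta-4w^2}{1+z}\le9\beta\,\frac{1-w^2}{1+z},
\]
which is \eqref{eq:iso}.

\textbf{(Step 3)} Choose the sign of $\tilde\nu:=\pm Q\nu_2$ so that the angle $\Gamma$ between $\nu_1$ and $\tilde\nu$ is at most $\pi/2$. Let $O$ be the rotation that takes $\nu_1$ to $\tilde\nu$ and fixes the vectors orthogonal to both. Let
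\[
\mathbb A_2:=\sum_{j=1}^N\xi^j\otimes\xi^j,\qquad\text{now with }\ \xi^j:=(\Pi_1e_j,\,QO\Pi_1e_j).
\]
The diagonal blocks of $\mathbb A_2$ are $\Pi_1$ and $QO\Pi_1O^TQ=\Pi_2$. We claim that
\begin{equation}\label{eq:tan}
\tr(\mathbb A_2D^2\varphi)\le-\frac34\,\frac{1-w^2}{1+z}+C\varrho(1+\varrho).
\end{equation}

Put $\sigma_i:=|\Pi_ie|$ and $c_i:=|\nu_i\cdot e|$, so that $\sigma_i^2+c_i^2=1$. We have $\tr(Q\Pi_i)=N-1-2\sigma_i^2$ and $\tr(O\Pi_1)=N-2+\cos\Gamma$. Hence the middle term of \eqref{eq:hessian} contributes
\[
\frac b2\big(\tr(Q\Pi_1)+\tr(Q\Pi_2)-2\tr(O\Pi_1)\big)=b\,(1-\sigma_1^2-\sigma_2^2-\cos\Gamma).
\]
This is nonpositive. Indeed, $\cos\Gamma=|\nu_1\cdot Q\nu_2|\ge\max\{c_1c_2-\sigma_1\sigma_2,0\}$, while
\[
1-\sigma_1^2-\sigma_2^2=(c_1c_2-\sigma_1\sigma_2)(c_1c_2+\sigma_1\sigma_2),\qquad0\le c_1c_2+\sigma_1\sigma_2\le1 .
\]

For the other two terms we use the identities
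\[
a\,\Pi_iU_i=\Pi_iP_i-b\,\Pi_iV_i,\qquad a\,\Pi_iY_i=\Pi_iP_i-(2+\beta)\,\Pi_iV_i,
\]
together with $|\Pi_iV_i|=\sigma_i\le1$ and $|\Pi_iP_i|\le\varrho$. They give
\begin{align}
\tr(\mathbb A_2D^2\varphi)&\le\sum_{i=1}^2\big(-a|\Pi_iU_i|^2+2k|\Pi_iY_i|^2\big)\nonumber\\
&\le-\frac{ab^2-2k(2+\beta)^2}{a^2}\,(\sigma_1^2+\sigma_2^2)+C\varrho(1+\varrho).\label{eq:tan2}
\end{align}

It remains to bound $\sigma_2$ from below. Put $L:=(a^2+b^2z)^{1/2}$. Since $w\ge0$ and $t^2\le z$, we have $t\le L$ and
\[
t^2|P_2|^2=a^2-2abtw+b^2t^2\le L^2 .
\]
Projecting $P_2=(P_2\cdot\nu_2)\nu_2+\Pi_2P_2$ onto $e^\perp$ gives $a\sqrt{1-w^2}/t\le|P_2|\sigma_2+\varrho$. Hence $a\sqrt{1-w^2}\le L(\sigma_2+\varrho)$, and so
\begin{equation}\label{eq:sigma}
\sigma_2^2\ge\frac{a^2(1-w^2)}{L^2}-2\varrho-\varrho^2 .
\end{equation}
Finally, $\beta<1/12$ and $ab^2\ge ab\ge1+\beta$ imply
\[
ab^2-2k(2+\beta)^2\ge1+\beta-\frac94\beta\ge\frac{43}{48},\qquad L^2\le\frac{169}{144}(1+z).
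\]
As $\frac{43}{48}\cdot\frac{144}{169}=\frac{129}{169}>\frac34$, the estimates \eqref{eq:tan2} and \eqref{eq:sigma} yield \eqref{eq:tan}.

We multiply \eqref{eq:iso} by $p-1<1$ and \eqref{eq:tan} by $2-p$, and add. This gives \eqref{eq:barrier}.
\end{proof}

\section{Two phases at a flat boundary}

\begin{thm}\label{thm:twophase}
Let $1<p<2$ and $0<\lambda<2+(2-p)/12$. Let $u,v\in C(\overline{B_1^+})$ be nonnegative, vanish on $\{x_N=0\}$, and satisfy $uv=0$. Assume that they are viscosity subsolutions to $-\Delta_p^Nu=0$ in $B_1^+\cap\{u>0\}$ and $B_1^+\cap\{v>0\}$, respectively. Then
\[
\sup_{B_r^+}u\ \sup_{B_r^+}v\le C(N,p,\lambda)\,r^{2\lambda}\sup_{B_1^+}u\ \sup_{B_1^+}v\qquad\text{for }0<r\le1 .
\]
\end{thm}

\begin{proof}
We may assume that $\sup u=\sup v=1$ and $r\le1/2$. Set
\[
\theta:=\frac\lambda{2+\beta}\in(0,1),\qquad\chi(x,y):=1-|x|^2-|y|^2,\qquad\Psi:=-2\lambda\log\chi,\qquad\phi:=\theta\varphi+\Psi .
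\]
For $\delta\in(0,1)$ consider
\[
Z(x,y):=\log(u(x)-\delta)+\log(v(y)-\delta)-\phi(x,y)
\]
on the open set where $u(x)>\delta$, $v(y)>\delta$ and $\chi>0$. We will show that $Z\le C$, with $C$ independent of $\delta$. We may assume that the set is nonempty. By uniform continuity, $d(x,y)$ is bounded away from zero on it. Hence $\varphi$ is bounded there, $Z$ tends to $-\infty$ at the boundary of the set, and $Z$ attains its maximum at some point $(x,y)$.

If $(\eta,X)\in J^{2,+}\log(u-\delta)(x)$, then $(u(x)-\delta)(\eta,X+\eta\otimes\eta)\in J^{2,+}u(x)$. Therefore
\begin{equation}\label{eq:logeq}
\tr\big(A(p,\nu)X\big)+(p-1)|\eta|^2\ge0
\end{equation}
for some unit vector $\nu$ with $\eta=|\eta|\nu$. The same holds for the closure of the jet, and for $v$.

Let $\mu>0$. By the Theorem of sums \cite{CIL92} there are symmetric matrices $X_1,X_2$ such that
\[
(D_x\phi,X_1)\in\overline J^{2,+}\log(u-\delta)(x),\qquad(D_y\phi,X_2)\in\overline J^{2,+}\log(v-\delta)(y)
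\]
and
\[
\begin{pmatrix}X_1&0\\0&X_2\end{pmatrix}\le D^2\phi+\mu(D^2\phi)^2 .
\]
Let $\nu_1,\nu_2$ be the corresponding unit vectors in \eqref{eq:logeq}, and let $\mathbb A$ be given by Lemma \ref{lem:barrier}. Since $\mathbb A\ge0$ and $\tr\mathbb A\le2N$, adding the two inequalities \eqref{eq:logeq} yields
\[
0\le\tr(\mathbb A\,D^2\phi)+(p-1)|D\phi|^2+2N\mu\|D^2\phi\|^2 .
\]
We have $\Pi_1D_x\phi=0$ and $\Pi_2D_y\phi=0$, so that $\varrho\le|D\Psi|/\theta$. Also $|x-y|^{-1}\le2|D\varphi|$. We insert \eqref{eq:barrier} and then let $\mu\to0$. This gives
\[
(p-1)\theta(1-\theta)|D\varphi|^2\le C\big(|D\varphi||D\Psi|+|D\Psi|^2+\|D^2\Psi\|\big).
\]
As $|D\Psi|\le C/\chi$ and $\|D^2\Psi\|\le C/\chi^2$, it follows that $|D\varphi|\le C/\chi$. By Lemma \ref{lem:barrier} this means that $d(x,y)\ge\chi/C$.

Since $|x-\bar y|\ge|x-y|$, we have $e^{\varphi}\ge d^{4+2\beta}$. Thus $e^{\phi}\ge(d/\chi)^{2\lambda}\ge1/C$ at the maximum point, and consequently $Z\le C$ everywhere. Letting $\delta\to0$, we conclude that
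\[
u(x)v(y)\le Ce^{\theta\varphi(x,y)}\chi(x,y)^{-2\lambda}\le Cr^{2\lambda}
\]
for all distinct $x,y\in B_r^+$.
\end{proof}

\begin{cor}\label{cor:liouville}
Let $1<p<2$ and $0<\lambda<2+(2-p)/12$. Let $u\in C^1(\{x_N\ge0\})$ solve $-\Delta_p^Nu=0$ in $\{x_N>0\}$ and vanish on $\{x_N=0\}$. If $|u(x)|\le C(1+|x|)^\lambda$ and $Du(0)=0$, then $u\equiv0$.
\end{cor}

\begin{proof}
Take $\lambda'\in(\lambda,2+(2-p)/12)$ and apply Theorem \ref{thm:twophase} to the positive and negative parts of $u(Rx)$. For fixed $r$ we obtain
\[
\sup_{B_r^+}u^+\,\sup_{B_r^+}u^-\le C(r/R)^{2\lambda'}R^{2\lambda}\to0\qquad\text{as }R\to\infty .
\]
Hence $u$ does not change sign, say $u\ge0$. Since $\mathcal M^-(D^2u)\le0$, the strong maximum principle and Hopf's lemma show that either $u\equiv0$ or $\partial_Nu(0)>0$.
\end{proof}

\section{Solutions are $C^{1,1}$ at the boundary}

We return to the problem \eqref{eq:problem} with a variable exponent and a curved boundary. We first bound the growth of a solution in terms of its gradient at the origin.

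\begin{prop}\label{prop:growth}
Let $2\le\lambda<2+(2-p^+)/12$. Let $u$ solve \eqref{eq:problem} with $u(0)=0$ and $|u|\le1$, and suppose that
\begin{equation}\label{eq:smalldata}
\sup_{\Omega_r}|f|+\sup_{B_r'}\|D^2g\|\le r^{\lambda-2}\qquad\text{for }0<r\le1 .
\end{equation}
Then
\[
\sup_{\Omega_r}|u|\le C\big(|Du(0)|\,r+r^\lambda\big)\qquad\text{for }0<r\le1,
\]
where $C$ depends only on $\lambda$ and the data.
\end{prop}

\begin{proof}
Suppose not. Then there are solutions $u_j$ of problems with the same data, and radii $\rho_j>0$, such that
\[
\Theta_j:=\sup_{\rho_j\le r\le1}\frac{S_j(r)}{|q_j|r+r^\lambda}\to\infty .
\]
Here $S_j(r)$ is the supremum of $|u_j|$ over the corresponding set $\Omega_r$, and $q_j:=Du_j(0)$. Choose $r_j\in[\rho_j,1]$ at which the quotient is at least $\Theta_j/2$. Since $S_j\le1$, we have $r_j\to0$. Define
\[
w_j(x):=\frac{u_j(r_jx)}{S_j(r_j)} .
\]
The supremum of $|w_j|$ over the part of its domain in $B_1$ equals $1$. For $1\le R\le1/r_j$, its supremum over the part in $B_R$ is at most $2R^\lambda$. Moreover, $|Dw_j(0)|\le2/\Theta_j$.

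The boundary values of $w_j$ vanish at $0$. Their gradient at $0$ is the tangential part of $Dw_j(0)$, because $D\psi_j(0)=0$. By \eqref{eq:smalldata}, their second derivatives and the right-hand side of the equation for $w_j$ are bounded in $B_R$ by $2R^{\lambda-2}/\Theta_j$. Thus the boundary values tend to zero locally in $C^2$, and the right-hand sides tend to zero locally uniformly. The rescaled boundaries converge to $\{x_N=0\}$ locally in $C^2$. Along a subsequence, the rescaled exponents converge locally uniformly to a constant $p_\infty\in[p^-,p^+]$.

By Lemma \ref{lem:C1}, the functions $w_j$ are bounded in $C^{1,\kappa}$ on bounded sets, up to the boundary. Passing to a subsequence, we obtain a limit $w\in C^1(\{x_N\ge0\})$ that solves $-\Delta_{p_\infty}^Nw=0$ and vanishes on $\{x_N=0\}$. It satisfies
\[
Dw(0)=0,\qquad\sup_{B_1^+}|w|=1,\qquad\sup_{B_R^+}|w|\le2R^\lambda\quad\text{for }R\ge1 .
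\]
This contradicts Corollary \ref{cor:liouville}.
\end{proof}

\begin{rem}
For $\lambda=2$ the proposition gives quadratic growth at a critical boundary point under the sole assumption that $f$ and $D^2g$ are bounded. This is false for $p=2$, as the function $x_1x_N\log|x|$ shows.
\end{rem}

\begin{thm}\label{thm:main}
Let $u$ be a solution of \eqref{eq:problem}, where $1<p^-\le p\le p^+<2$.
\begin{enumerate}
\item If $f\in C^{0,\gamma}(\Omega_1)$ and $g\in C^{2,\gamma}(B_1')$, then
\[
|Du(x)-Du(0)|\le C\big(\|u\|_{L^\infty}+\|f\|_{C^{0,\gamma}}+\|g\|_{C^{2,\gamma}}\big)|x|\qquad\text{for }x\in\overline{\Omega_{1/4}} .
\]
\item Let $f=0$ and $g=0$, and let $0<\alpha\le\gamma$ with $\alpha<(2-p^+)/12$. Then there is a symmetric matrix $H$ with $\|H\|\le C\|u\|_{L^\infty}$ such that
\[
|Du(x)-Du(0)-Hx|\le C\|u\|_{L^\infty}|x|^{1+\alpha}\qquad\text{for }x\in\overline{\Omega_{1/4}} .
\]
If $Du(0)=0$, then $H=0$.
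\end{enumerate}
The constant $C$ depends only on the data and, in \textup{(ii)}, on $\alpha$.
\end{thm}

\begin{proof}
Put $\lambda:=2$ in case (i) and $\lambda:=2+\alpha$ in case (ii). After subtracting $u(0)$ and dividing by a constant, we may assume that $u(0)=0$, $|u|\le1$, $\|f\|_{C^{0,\gamma}}+\|g\|_{C^{2,\gamma}}\le1$, and that \eqref{eq:smalldata} holds. Let $q:=Du(0)$. By Lemma \ref{lem:C1} we have $|q|\le C$. It suffices to find a symmetric matrix $H$ with $\|H\|\le C$, equal to zero if $q=0$, such that
\begin{equation}\label{eq:goal}
|Du(x)-q-Hx|\le C|x|^{\lambda-1}\qquad\text{for }x\in\overline{\Omega_{1/4}} .
\end{equation}

We apply Lemma \ref{lem:C1} to $u(r\,\cdot)/r$ with $r=3|x|$. By Proposition \ref{prop:growth} and \eqref{eq:smalldata}, this gives
\begin{equation}\label{eq:gradgrowth}
|Du(x)|\le C\big(|q|+|x|^{\lambda-1}\big)\qquad\text{for }x\in\overline{\Omega_{1/4}} .
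\end{equation}
If $q=0$, this is \eqref{eq:goal} with $H=0$.

Suppose that $q\ne0$ and set
\[
r_0:=\min\big\{|q|^{1/(\lambda-1)},1\big\},\qquad\tilde u(x):=\frac{u(r_0x)}{|q|\,r_0} .
\]
Then $r_0^{\lambda-1}\le|q|\le Cr_0^{\lambda-1}$ and $|D\tilde u(0)|=1$. Proposition \ref{prop:growth} shows that $|\tilde u|\le C$ in the rescaled domain. In case (ii) the right-hand side and the boundary values of $\tilde u$ vanish. In case (i) they are bounded in $C^{0,\gamma}$ and $C^{2,\gamma}$, respectively, because $r_0\le|q|$ and $|Dg(0)|\le|q|$.

Lemma \ref{lem:schauder} therefore applies to $\tilde u$. In particular, $H:=D^2u(0)$ exists and
\[
\|H\|\le C|q|/r_0\le Cr_0^{\lambda-2} .
\]
For $|x|\le\rho r_0$, where $\rho>0$ is small and depends only on $\lambda$ and the data, the lemma also gives
\[
|Du(x)-q-Hx|\le C|q|\Big(\frac{|x|}{r_0}\Big)^{1+\gamma}\le Cr_0^{\lambda-1}\Big(\frac{|x|}{r_0}\Big)^{\lambda-1}=C|x|^{\lambda-1} .
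\]
For $|x|\ge\rho r_0$, each of $|Du(x)|$, $|q|$ and $|Hx|$ is at most $C|x|^{\lambda-1}$, by \eqref{eq:gradgrowth} and the bounds on $q$ and $H$. This proves \eqref{eq:goal}.
\end{proof}

Near each of its boundary points, a bounded $C^{2,\gamma}$ domain takes the form $\Omega_1$ after a rigid motion and a fixed dilation. The interior estimate of \cite{Sil22}, which holds for every Lipschitz exponent $p>1$, bounds $Du$ away from the boundary. Hence we obtain the following global statement.

\begin{cor}\label{cor:global}
Let $\Omega$ be a bounded $C^{2,\gamma}$ domain. Let $p$ be Lipschitz with $p>1$ in $\overline\Omega$ and $p<2$ on $\partial\Omega$, and let $f\in C^{0,\gamma}(\overline\Omega)$. If $u\in C(\overline\Omega)$ is a viscosity solution to \eqref{eq:main} and $u|_{\partial\Omega}\in C^{2,\gamma}(\partial\Omega)$, then \eqref{eq:intro} holds.
\end{cor}

\section{The estimates are optimal}

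We first observe that \eqref{eq:intro} fails for every constant $p>2$. Kr\'ol \cite{Kro73} and Aronsson \cite{Aro86} constructed a $p$-harmonic function in the plane that is odd in both variables, positive in the first quadrant, and homogeneous of degree
\[
\lambda_2(p)=\frac{7p-6+\sqrt{p^2+12p-12}}{6(p-1)} .
\]
Viewed as a function of $(x_1,x_N)$, it is $p$-harmonic in $\R^N$ and vanishes on $\{x_N=0\}$. For $p>2$ we have $1<\lambda_2(p)<2$, so its gradient is not Lipschitz at the origin. For $p<2$ the same function shows that the exponent in Theorem \ref{thm:twophase} cannot exceed $\lambda_2(p)$, which tends to $2$ as $p\to2$.

Next we show that for $p<2$ the class $C^{1,1}$ cannot be improved.

\begin{lem}\label{lem:quadratic}
Let $1<p<2$. A polynomial of degree at most two that solves $-\Delta_p^Nu=0$ in a nonempty open set is affine.
\end{lem}

\begin{proof}
Let $H:=D^2u$. The polynomial $(\tr H)|Du|^2+(p-2)\langle H\,Du,Du\rangle$ vanishes identically. Its quadratic part gives $(\tr H)H^2=(2-p)H^3$, so every nonzero eigenvalue of $H$ equals $\tr H/(2-p)$. If there were $m\ge1$ such eigenvalues, taking their sum would give $m=2-p$. This is impossible.
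\end{proof}

\begin{prop}\label{prop:sharp}
Let $1<p<2$ and $N\ge2$. There is a $p$-harmonic function $u\in C(\overline{B_1^+})$ with $u(x',0)=|x'|^2$ that has no second order Taylor expansion at the origin.
\end{prop}

\begin{proof}
Let $u_\mu$ be the $p$-harmonic function in $B_1^+$ with boundary values $|x'|^2+\mu x_N$. By the comparison principle, $|u_\mu-u_{\mu'}|\le|\mu-\mu'|$ and $|u_\mu-\mu x_N|\le1$. Together with Lemma \ref{lem:C1}, this shows that $\partial_Nu_\mu(0)$ is continuous in $\mu$ and that $\partial_Nu_\mu(0)/\mu\to1$ as $|\mu|\to\infty$. Hence $Du_\mu(0)=0$ for some $\mu$.

If this $u_\mu$ had a second order expansion at $0$, then $u_\mu(rx)/r^2$ would converge to a quadratic polynomial as $r\to0$. The polynomial would be a solution with boundary values $|x'|^2$, contrary to Lemma \ref{lem:quadratic}.
\end{proof}

\section{An application: the singular $p$-Poisson equation}

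By the equivalence theorem of \cite{Sil18}, our results apply to weak solutions of the strong $p(x)$-Laplace equation that are continuous up to the boundary. They also apply to the usual $p$-Poisson equation, because for $p<2$ the right-hand side of its normalized form vanishes at critical points.

\begin{thm}\label{thm:poisson}
Let $1<p<2$, let $\Omega$ be a bounded $C^{2,\gamma}$ domain, and let $f\in C^{0,\gamma}(\overline\Omega)$ and $g\in C^{2,\gamma}(\overline\Omega)$. If $u\in g+W_0^{1,p}(\Omega)$ is the weak solution to
\[
-\operatorname{div}\big(|Du|^{p-2}Du\big)=f\quad\text{in }\Omega,
\]
then \eqref{eq:intro} holds. In particular, $\partial u/\partial n$ is Lipschitz continuous on $\partial\Omega$.
\end{thm}

\begin{proof}
The solution is bounded, and by \cite{Lie88} it belongs to $C^{1,\alpha}(\overline\Omega)$ for some $\alpha>0$. Hence $\tilde f:=|Du|^{2-p}f$ is H\"older continuous in $\overline\Omega$. In the open set $\{Du\ne0\}$ the equation is locally uniformly elliptic, so $u$ is $C^2$ there and satisfies $-\Delta_p^Nu=\tilde f$. At the remaining points $\tilde f=0$. Lemma \ref{lem:feeble}, applied to $u$ and $-u$, shows that $u$ is a viscosity solution to $-\Delta_p^Nu=\tilde f$ in $\Omega$. The claim follows from Corollary \ref{cor:global}, with a smaller $\gamma$ if necessary.
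\end{proof}

Finally, we remove the condition $Du(0)=0$ from Corollary \ref{cor:liouville}. The result shows that the harmonic function $x_1x_N$ has no counterpart of quadratic growth when $p<2$.

\begin{cor}
Let $1<p<2$ and $0<\lambda<2+(2-p)/12$. Let $u$ be $p$-harmonic in $\{x_N>0\}$ and vanish continuously on $\{x_N=0\}$. If $|u(x)|\le C(1+|x|)^\lambda$, then $u$ is a constant multiple of $x_N$.
\end{cor}

\begin{proof}
Choose $\alpha>0$ with $\lambda<2+\alpha<2+(2-p)/12$, and apply Theorem \ref{thm:main} (ii) to $u(Rx)$ with $\gamma=1/2$. We obtain
\[
|Du(x)-Du(0)-Hx|\le CR^{\lambda-2-\alpha}|x|^{1+\alpha}\qquad\text{for }x\in B_{R/4}^+,
\]
where $H=D^2u(0)$ does not depend on $R$. Letting $R\to\infty$ shows that $u$ is a polynomial of degree at most two. By Lemma \ref{lem:quadratic} it is affine, and it vanishes on $\{x_N=0\}$.
\end{proof}

\end{document}
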